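\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{algo}{Algorithm}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Hel}{\operatorname{Hel}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\dd}{\,\mathrm{d}}

\title{Certifying Bayes factor computation\\ with an untrusted posterior sampler}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Calibration checks can reveal that a Bayes factor is computed wrongly, but passing them does not show that it is computed correctly. We prove that this cannot be repaired by a better choice of test quantities. When parameters and data have $D$ coordinates in total, any check built from simulations, density evaluations and exact posterior draws needs $2^{\Omega(D)}$ operations in the worst case to notice that the reported Bayes factors ignore the data.

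We then construct a check that detects every error of size $\varepsilon$ with $D/\varepsilon^2$ operations, up to logarithmic factors. Its one new ingredient is a sampler for the same models with added Gaussian observations, and this sampler does not have to be trusted. For every set of models and every such sampler, posterior model probabilities with mean squared Hellinger error at least $\varepsilon$ fail the check with high probability. Accurate probabilities pass when the sampler is accurate and the joint density has a finite mean and bounded variation. The linear dependence on $D$ is optimal up to logarithmic factors, even if the sampler is known to be exact.
\end{abstract}

\section{Introduction}

A Bayes factor (BF) is a ratio of two integrals that can seldom be evaluated exactly. Its users rely on numerical software, and they have no ground truth against which to compare the output.

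Modr\'ak, Stroppel and B\"urkner (2025) address this problem with simulation-based calibration checking (SBC) and binary prediction calibration. They show that these checks find errors which earlier checks miss. They also identify what remains difficult. A program that ignores the data, or a part of it, can be perfectly calibrated. SBC exposes such a program once it is given a suitable test quantity, but which quantity is suitable depends on the unknown error. The question that motivates validation is therefore still open: \emph{is there one check, of reasonable cost, such that passing it implies that the Bayes factors are right?}

Our main contribution is to answer this question, and to determine how the cost depends on the total dimension $D$ of parameters and data.
\begin{enumerate}
\item With the operations that existing checks use, the answer is no. Every such check needs exponentially many operations on some models.
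\item With posterior draws from models that contain additional Gaussian observations, the answer is yes. About $D/\varepsilon^2$ operations certify that the error is below $\varepsilon$. The certificate remains valid if the additional draws are wrong in any way, so they may come from the software under test. The cost does not depend on the number of models, and nothing like log-concavity or unimodality is assumed.
\item No check can do with $o(D/\varepsilon)$ operations, even when the additional draws are known to be exact. In terms of dimension, distrusting the sampler thus costs only logarithmic factors.
\end{enumerate}

The idea is that the joint entropy of data, model index and parameters is known, because we can evaluate the joint density. A faulty sampler can only overstate the shares of this entropy that belong to the data and to the parameters. It can therefore never excuse a program for being too uncertain about the model index.

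Previously, Grosse and co-authors obtained rigorous bounds on marginal likelihoods of simulated data with bidirectional Monte Carlo. That method needs trusted Markov kernels, and it is subject to our exponential lower bound. To our knowledge, no earlier check for Bayesian software both detects all errors without trusting a sampler and accepts correct software at polynomial cost.

Section~2 reviews known results. Section~3 presents the new ones, Section~4 illustrates the mechanism on a toy example and Section~5 discusses limitations. Formal statements and complete proofs are in Appendices~A and~B.

\section{Theoretical background and related work}

\subsection{Bayesian model averaging, Bayes factors}

We compare models $\mathcal M_0,\dots,\mathcal M_{K-1}$ with proper priors, parameters $\theta\in\R^d$ and data $y\in\R^n$. We write $x=(y,\theta)$ and $D=d+n$. The Bayesian model averaging (BMA) supermodel has the joint density
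\[
\pi(i,\theta,y)=\Pr(\mathcal M_i)\,\pi^i_{\rm prior}(\theta)\,\pi^i_{\rm obs}(y\mid\theta).
\]
Models with fewer parameters can be padded with independent normal ones, and integer coordinates can be made continuous by uniform jitter. Neither step changes the BFs. Knowing the BFs is equivalent to knowing the posterior model probabilities $\pi(i\mid y)$.

The \emph{candidate} is the program under test. It maps $y$ to a probability vector $\phi(\cdot\mid y)$, possibly at random. We measure its error by
\[
\Hel(\phi)=\E\Big[1-\sum_j\sqrt{\pi(j\mid y)\phi(j\mid y)}\Big],
\qquad
\KL(\phi)=\E\log\frac{\pi(i\mid y)}{\phi(i\mid y)},
\]
averaging over $(i,\theta,y)\sim\pi$ and over the randomness of the program. Errors on different datasets cannot cancel in these quantities. The expected total variation distance between $\phi(\cdot\mid y)$ and $\pi(\cdot\mid y)$ is at most $\sqrt{2\Hel(\phi)}$.

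\subsection{Checks based on self-consistency}

Data-averaged posterior checking (Geweke, 2004; Schad et al., 2023) and the Good check (Sekulovski et al., 2024; Okada, 2026) test moment identities. The constant answer $BF=1$ satisfies all of them, and it also satisfies binary prediction calibration.

SBC (Cook et al., 2006; Talts et al., 2018) tests whether the simulated parameter is exchangeable with the posterior draws. Modr\'ak et al.\ (2025, Theorem~6) prove that any error is visible to some test quantity, namely the ratio of the true posterior to the candidate. Yao and Domke (2023) learn test quantities with a classifier, Lemos et al.\ (2023) use distances to random reference points, and S\"ailynoja et al.\ (2026) run SBC conditionally on data. None of these works bounds the cost of finding an arbitrary error by a polynomial in the dimension.

\subsection{Checks that bound the error}

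Bidirectional Monte Carlo (Grosse et al., 2015, 2016) brackets the marginal likelihood of a simulated dataset by running annealed importance sampling in both directions. The bracket is valid if the kernels have the right invariant distributions, and it is narrow if annealing succeeds. Domke (2021) estimates a divergence from the posterior when the approximation has a density that can be evaluated. We assume neither correct kernels nor a density for the approximation.

\subsection{Tools from other fields}

Our check is a program checker in the sense of Blum and Kannan (1995). Claims about the size of a set can be verified with an untrusted prover by means of hashing and secret samples (Goldwasser and Sipser, 1986; Aiello and H\aa stad, 1991). Those protocols need a prover that solves random hash constraints, whereas we ask only for posterior draws.

We use the relation between entropy and denoising (Guo et al., 2005). It implies that any denoiser defines a sub-probability density, which is the likelihood bound of diffusion models (Kingma et al., 2021; Kong et al., 2023). We also use path sampling (Gelman and Meng, 1998). Our variance bound adapts the convexity argument behind partition function algorithms (\v Stefankovi\v c et al., 2009), and our use of several resolutions is in the spirit of Giles (2008).

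\section{Theoretical contributions}

A check learns about the models and the candidate through operations. The \emph{standard operations} are to simulate from $\pi$, to evaluate $\pi(i,\theta,y)$ at a chosen point, to call the candidate on a chosen dataset, and to take one exact draw from $\pi(\theta\mid i,y)$ for chosen $i$ and $y$. The cost of a check is its number of operations. Our lower bounds allow adaptive choices and unlimited further computation.

\subsection{Limitations of checks based on standard operations}

We construct two families of model pairs with $D=3n$. In the first the true BF is always $1$. In the second it is at least $b$ or at most $1/b$ on every dataset. The candidate always reports $1$. For any check with $Q$ standard operations, the average probabilities of passing in the two families differ by at most
\[
6\,b\,Q^2\,2^{-D/3}.
\]
See Theorem~\ref{thm:exp} in Appendix~B. This covers all checks of Section~2.2 and bidirectional Monte Carlo with tempering. In particular, it covers SBC with any test quantities that are computed or learned from the standard operations. A test quantity that exposes the error exists, but finding it is exponentially hard.

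\subsection{Noisy observations and the entropy budget}

Let $\xi=(\xi_Y,\xi_\Theta)\sim N(0,I_D)$ be independent of $(i,\theta,y)$. A \emph{helper} is a program that answers two kinds of queries at any given level $s\in\R$:
\begin{itemize}
\item given $u=y+e^{-s}\xi_Y$, it returns some $y'\in\R^n$;
\item given $i$, $y$ and $u=\theta+e^{-s}\xi_\Theta$, it returns some $\theta'\in\R^d$.
\end{itemize}
The \emph{exact helper} draws from the conditional distribution of $y$ or $\theta$ given its input. The first query fits the BMA supermodel with measurement error in the data. The second fits $\mathcal M_i$ with one extra normal observation per parameter. Each query counts as one operation. Calls use fresh randomness and have no memory, but the helper is otherwise arbitrary.

A \emph{probe} makes both queries and records the noise that the answer $x'=(y',\theta')$ would imply:
\[
w=\xi-e^{s}(x'-x).
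\]
We write $\tilde w$ for a second probe with the same inputs. The $Y$ part and the $\Theta$ part of a vector are its two \emph{blocks}. Levels range over $[-L/2,L/2]$, and all integrals over $s$ are over this interval.

To see why probes help, consider the chain rule for entropy,
\[
-\E\log\pi(i,\theta,y)=h(y)+H(i\mid y)+h(\theta\mid i,y).
\]
The left side can be estimated by simulation. The denoising error of any helper gives upper bounds on $h(y)$ and $h(\theta\mid i,y)$. We thus get a \emph{lower} bound on $H(i\mid y)$, which is the best log score that any candidate could attain. Calibration alone gives no such bound. Specifically, define
\begin{align}
\Lambda&=\log\frac{\pi(i,\theta,y)}{\phi(i\mid y)}+\frac D2\big(L+\log(2\pi e)\big)+\frac{e^{-L}}2|x|^2,\notag\\
T&=\Lambda-\int\E\big[\,2\,\xi\cdot w-w\cdot\tilde w\ \big|\ i,\theta,y\,\big]\dd s. \label{eq:T}
\end{align}
For every helper with bounded $w$ we have $\Hel(\phi)\le\E\min(T,2)$ (Lemma~\ref{lem:budget} in Appendix~A).

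\subsection{A check with nearly linear cost}

The integrand in \eqref{eq:T} is of order $D$, so plain averaging guarantees precision $\varepsilon$ only after about $D^2/\varepsilon^2$ probes. To do better we split it as $2\,\xi\cdot w-w\cdot\tilde w=\psi-G$, where
\[
\psi=D+\xi\cdot w-|w|^2,\qquad G=D-|w|^2+w\cdot(\tilde w-\xi).
\]
For the exact helper, $G$ has mean zero by the exchangeability that underlies SBC. Its variance, averaged over levels, is only of order $D+L$, whatever the model. The term $\psi$ is a path sampling integrand. If $\xi$ is held fixed across levels, its integral cancels the fluctuations of $\log\pi$ in each single simulation.

A \emph{path with $m$ probes} simulates $(i,\theta,y,\xi)$, calls the candidate and cuts $[-L/2,L/2]$ into $m$ equal intervals. It makes one probe at an independent uniform level $s_l$ in each interval and returns
\[
A_m=\Lambda+\frac{|\xi|^2-D}{2}-\frac Lm\sum_{l=1}^m\psi(s_l).
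\]
A \emph{copy of $G$} uses a new $(i,\theta,y,\xi)$ and two probes at one uniform level. By construction, the conditional means of $A_m$ and $LG$ add up to $T$.

One obstacle remains. A faulty helper could concentrate the evidence in rare paths with very large $A_m$, and we can afford only a few precise paths. We therefore search for large values with many cheap paths.

Let $\bar a=\max(-1,\min(a,1))$ and $F(a)=e^{\bar a}-1$. The routine $\textsc{Mean}(Z,\gamma)$ takes $\lceil500/\gamma\rceil$ independent copies of $Z$ and passes if the average of $F(Z)$ is at most $\gamma/2$.

\begin{algo}[Entropy check]
The inputs are $\varepsilon\in(0,1/2]$ and $R\ge1$. With universal constants $C_0$ and $C_1\ge100$, set
\[
L=\lceil C_0\log(DR/\varepsilon)\rceil,\qquad \Delta=D+L,\qquad B=25L\Delta,\qquad N=\lceil2000/\varepsilon\rceil .
\]
Let $M$ be the least power of two with $M\ge C_1L^3\Delta$, and let $J=\lfloor\log_2(2B)\rfloor$.
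\begin{enumerate}
\item \emph{Precise paths.} Run $\textsc{Mean}(A_m,\varepsilon/4)$ with $m=M\lceil1/\varepsilon\rceil$.
\item \emph{Cheap paths.} For $j=0,\dots,J$, run $2^jN$ paths with $m_j=M/2^j$ probes. Fail if one of them returns more than $2^{j-1}$.
\item \emph{Exchangeability.} Run $\textsc{Mean}(\beta LG,\beta\varepsilon/4)$ with $\beta=\varepsilon/M$.
\end{enumerate}
The check passes if all three steps pass and no block of any $\xi$ or $w$ has squared norm above $4\Delta$.
\end{algo}

Our main result, Theorem~\ref{thm:main} in Appendix~A, says that this check costs $O(DL^5/\varepsilon^2)$ operations and has two properties.
\begin{itemize}
\item \textbf{Wrong computations fail.} If $\Hel(\phi)\ge\varepsilon$, the check fails with probability at least $0.9$, for every model and every helper.
\item \textbf{Accurate computations pass.} If $\KL(\phi)\le c_0\varepsilon$ for a universal constant $c_0$, and the helper is accurate, the check passes with probability at least $0.9$. Here $R$ must bound $\E|x|$ and the total variation of the joint density.
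\end{itemize}
For a smooth density, the total variation in question is at most $\E|\nabla_x\log\pi|$. Since $R$ enters through its logarithm, a very crude bound suffices. An incorrect $R$ does not affect the first property. As in SBC, all inputs to the software can be simulated in advance.

\subsection{Optimality in the dimension}

No check can have both properties with fewer than a constant times $D/\varepsilon$ operations, even for $R$ polynomial in $D/\varepsilon$. This holds also if the check may query the helper adaptively and is promised that the helper is exact. See Theorem~\ref{thm:lin} in Appendix~B.

\subsection{Other posterior quantities}

Nothing in the proofs requires $i$ to be a model index. For a single model and a test quantity $f(\theta,y)\in[0,1]$, let $i\mid\theta,y\sim\text{Bernoulli}(f(\theta,y))$. Then $\pi(1\mid y)=\E[f\mid y]$. The check rejects any program whose estimates of this posterior expectation have mean absolute error at least $\sqrt{2\varepsilon}$. This rules out the cancellation between datasets that SBC for $f$ permits.

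\section{Toy example}

Take the example of Modr\'ak, Stroppel and B\"urkner with one binary observation, which equals one with probability $1/5$ under $\mathcal M_0$ and $4/5$ under $\mathcal M_1$. Add $d$ standard normal parameters that do not affect the data. The candidate $\phi\equiv1/2$ is calibrated, although $\KL(\phi)\approx0.19$. With the exact helper, a precise path returns approximately $\log\{\pi(i\mid y)/\phi(i\mid y)\}$, so Step~1 sees the error.

Now let the helper draw $\theta'$ with the right mean, but with the variance multiplied by $1-a$. The exact conditional variance of a coordinate of $w_\Theta$ is $v_s=e^{2s}/(1+e^{2s})$, and $\int v_s\dd s=L/2$. This fault lowers the conditional mean of every path by $adL/2$. A variance deficit as small as $a=2/(dL)$ therefore more than hides the candidate's error from path sampling. However, the same fault raises $L\,\E G$ by exactly $adL/2$, so Step~3 sees it.

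\section{Discussion}

\subsection{Validating Bayes factor computation}

Whether BF software can be certified depends on which fits it is asked to perform. With fits of the original models, the worst-case cost is exponential in $D$. With fits that include Gaussian observations, it is linear in $D$ up to logarithmic factors, and no sampler needs to be trusted.

\subsection{Potential issues}

Our bounds match in $D$ but not in $\varepsilon$, where a gap between $1/\varepsilon$ and $1/\varepsilon^2$ remains. The constants and logarithmic factors are large, and we report no numerical experiments. We count posterior draws, each of which may be expensive.

The simulator and the normalized joint density are trusted, and they must describe the same model. A failed check does not tell whether the candidate or the helper is at fault. The guarantee concerns posterior model probabilities for datasets from the prior predictive distribution. It does not give relative accuracy for extreme BFs, or accuracy on data that all models regard as implausible. Finally, the lower bounds treat the models as black boxes, so they do not exclude good test quantities derived from knowledge of a particular model.

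\subsection{Practical recommendations}

Calibration checks remain a cheap way to find common errors, but a pass should not be reported as a bound on the error. Where such a bound is wanted, software should accept Gaussian observations of parameters and data, and the joint density used for checking should be implemented separately from the software under test.

\section*{References}
{\small
\begin{list}{}{\leftmargin1.5em\itemindent-1.5em\itemsep0pt\parsep0pt}
\item Aiello, W. and H\aa stad, J. (1991). Statistical zero-knowledge languages can be recognized in two rounds. \emph{J. Comput. Syst. Sci.} 42, 327--345.
\item Blum, M. and Kannan, S. (1995). Designing programs that check their work. \emph{J. ACM} 42, 269--291.
\item Cook, S., Gelman, A. and Rubin, D. (2006). Validation of software for Bayesian models using posterior quantiles. \emph{J. Comput. Graph. Stat.} 15, 675--692.
\item Domke, J. (2021). An easy to interpret diagnostic for approximate inference: symmetric divergence over simulations. arXiv:2103.01030.
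\item Feige, U. (2006). On sums of independent random variables with unbounded variance and estimating the average degree in a graph. \emph{SIAM J. Comput.} 35, 964--984.
\item Ge, R., Lee, H. and Lu, J. (2020). Estimating normalizing constants for log-concave distributions: algorithms and lower bounds. \emph{STOC}.
\item Gelman, A. and Meng, X.-L. (1998). Simulating normalizing constants. \emph{Stat. Sci.} 13, 163--185.
\item Geweke, J. (2004). Getting it right. \emph{J. Am. Stat. Assoc.} 99, 799--804.
\item Giles, M. (2008). Multilevel Monte Carlo path simulation. \emph{Oper. Res.} 56, 607--617.
\item Goldwasser, S. and Sipser, M. (1986). Private coins versus public coins in interactive proof systems. \emph{STOC}.
\item Grosse, R., Ghahramani, Z. and Adams, R. (2015). Sandwiching the marginal likelihood using bidirectional Monte Carlo. arXiv:1511.02543.
\item Grosse, R., Ancha, S. and Roy, D. (2016). Measuring the reliability of MCMC inference with bidirectional Monte Carlo. arXiv:1606.02275.
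\item Guo, D., Shamai, S. and Verd\'u, S. (2005). Mutual information and minimum mean-square error in Gaussian channels. \emph{IEEE Trans. Inf. Theory} 51, 1261--1282.
\item Kingma, D., Salimans, T., Poole, B. and Ho, J. (2021). Variational diffusion models. \emph{NeurIPS}.
\item Kong, X., Brekelmans, R. and Ver Steeg, G. (2023). Information-theoretic diffusion. \emph{ICLR}.
\item Lemos, P., Coogan, A., Hezaveh, Y. and Perreault-Levasseur, L. (2023). Sampling-based accuracy testing of posterior estimators for general inference. \emph{ICML}.
\item Modr\'ak, M., Moon, A., Kim, S., B\"urkner, P., Huurre, N., Faltejskov\'a, K., Gelman, A. and Vehtari, A. (2025). Simulation-based calibration checking for Bayesian computation: the choice of test quantities shapes sensitivity. \emph{Bayesian Anal.} 20, 461--488.
\item Modr\'ak, M., Stroppel, S. and B\"urkner, P. (2025). Simulation-based validation of Bayes factor computation. arXiv:2508.11814.
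\item Okada, K. (2026). Optimality of the half-order exponent in the Turing--Good identities for Bayes factors. arXiv:2602.19838.
\item Paninski, L. (2008). A coincidence-based test for uniformity given very sparsely sampled discrete data. \emph{IEEE Trans. Inf. Theory} 54, 4750--4755.
\item Pinelis, I. (1994). Optimum bounds for the distributions of martingales in Banach spaces. \emph{Ann. Probab.} 22, 1679--1706.
\item S\"ailynoja, T., Schmitt, M., B\"urkner, P. and Vehtari, A. (2026). Posterior SBC: simulation-based calibration checking conditional on data. \emph{Stat. Comput.} 36, 78.
\item Schad, D., Nicenboim, B., B\"urkner, P., Betancourt, M. and Vasishth, S. (2023). Workflow techniques for the robust use of Bayes factors. \emph{Psychol. Methods} 28, 1404--1426.
\item Sekulovski, N., Marsman, M. and Wagenmakers, E.-J. (2024). A Good check on the Bayes factor. \emph{Behav. Res. Methods} 56, 8552--8566.
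\item \v Stefankovi\v c, D., Vempala, S. and Vigoda, E. (2009). Adaptive simulated annealing: a near-optimal connection between sampling and counting. \emph{J. ACM} 56, 18.
\item Talts, S., Betancourt, M., Simpson, D., Vehtari, A. and Gelman, A. (2018). Validating Bayesian inference algorithms with simulation-based calibration. arXiv:1804.06788.
\item Yao, Y. and Domke, J. (2023). Discriminative calibration: check Bayesian computation from simulations and flexible classifier. \emph{NeurIPS}.
\end{list}}

\section*{Appendix A -- Theory and proofs}

We write $\I[\cdot]$ for an indicator, $\|Z\|_p=(\E|Z|^p)^{1/p}$, and $\lesssim$ for an inequality up to a universal constant. The parameters $L,\Delta,B,N,M,J$ are those of Algorithm~1.

\begin{definition}[Regular model]
The supermodel is \emph{$R$-regular} if $\E|x|\le R$ and
\[
\sum_i\int|\pi(i,x+v)-\pi(i,x)|\dd x\le R|v|\qquad\text{for all }v\in\R^D .
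\]
\end{definition}

\begin{definition}[Accurate helper]
A helper is a pair of Markov kernels, from $(s,u)$ to $\R^n$ and from $(s,i,y,u)$ to $\R^d$. It is \emph{$\delta$-accurate} if, for each kernel and each $s\in[-L/2,L/2]$, the total variation distance from the exact kernel is at most $\delta$ on average over simulated inputs.
\end{definition}

\begin{theorem}\label{thm:main}
There are universal constants $C_0,C_1,c_0>0$ such that Algorithm~1 uses $Q=O(DL^5/\varepsilon^2)$ operations and satisfies the following.
\begin{enumerate}
\item[(a)] For every supermodel with a joint density, every helper and every candidate with $\Hel(\phi)\ge\varepsilon$, the check fails with probability at least $0.9$.
\item[(b)] If the supermodel is $R$-regular, the helper is $1/(100Q)$-accurate and $\KL(\phi)\le c_0\varepsilon$, the check passes with probability at least $0.9$.
\end{enumerate}
A majority vote over $O(\log(1/\alpha))$ runs reduces both error probabilities to $\alpha$.
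\end{theorem}

The proof uses three published results.
\begin{itemize}
\item[(F1)] (Guo et al., 2005, in terms of entropy.) If $X\in\R^k$ has finite variance and $U_s=X+e^{-s}\xi$ with independent $\xi\sim N(0,I_k)$, then $\frac{\rm d}{{\rm d}s}h(U_s)=-\E\big|\E[\xi\mid U_s]\big|^2$.
\item[(F2)] (Feige, 2006.) If $V_g\ge0$ are independent with $\E V_g\le1$, then $\Pr(\sum V_g<\sum\E V_g+1)\ge1/13$.
\item[(F3)] (Pinelis, 1994, Theorem 4.1.) Let $Z_l$ be martingale differences whose conditional variances sum to $\sigma^2$. For $p\ge2$, $\|\sum Z_l\|_p\lesssim\sqrt p\,\|\sigma\|_p+p\,\|\max_l|Z_l|\|_p$.
\end{itemize}

We fix $C_1$ and $c_0$ first and $C_0$ last. A quantity is \emph{negligible} if it is at most $C(DRL/\varepsilon)^Ce^{-L/2}$, with $C$ independent of $C_0$. It remains negligible when multiplied by $Q$ or $1/\varepsilon$, and it tends to zero uniformly as $C_0\to\infty$. In particular we may assume $Q\le e^L$. For $\xi\sim N(0,I_k)$ with $k\le D$, the identity $\E e^{|\xi|^2/4}=2^{k/2}$ gives
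\begin{equation}\label{eq:chi}
\Pr(|\xi|^2>4\Delta)\le e^{-L},\qquad \big\||\xi|^2\big\|_L\lesssim\Delta .
\end{equation}

\begin{lemma}[Entropy budget]\label{lem:budget}
If $w$ is bounded, then $\Hel(\phi)\le\E\min(T,2)$.
\end{lemma}

\begin{proof}
Consider one block, of dimension $k$. For the $\Theta$ block, fix $(i,y)$. The block of $w$ equals $e^s(u-x')$, so its mean is a bounded function $\omega_s(u)$ of the input. Define
\[
\ell(x)=-\frac k2\big(L+\log(2\pi e)\big)-\frac{e^{-L}}2|x|^2
+\int\E_\xi\big[2\,\xi\cdot\omega_s(x+e^{-s}\xi)-|\omega_s(x+e^{-s}\xi)|^2\big]\dd s .
\]
We first show that $Z=\int e^{\ell}\le1$. The last term of $\ell$ is bounded, so $X\sim e^\ell/Z$ is well defined and has finite variance and entropy. Adding independent noise increases entropy, so $h(X)\le h(U_{L/2})$. The entropy of $U_{-L/2}$ is at most its cross-entropy with $N(0,e^LI_k)$, so
\[
h(U_{-L/2})\le\frac k2\big(L+\log(2\pi e)\big)+\frac{e^{-L}}2\E|X|^2 .
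\]
Completing the square gives $\E[2\,\xi\cdot\omega_s(U_s)-|\omega_s(U_s)|^2]\le\E|\E[\xi\mid U_s]|^2$. With (F1), these three inequalities yield $h(X)\le-\E\ell(X)$. Since $h(X)=\log Z-\E\ell(X)$, we get $Z\le1$.

Two probes with the same input are independent, so the conditional mean of $w\cdot\tilde w$ in a block is $|\omega_s|^2$. Hence
\[
T=\log\pi(i,\theta,y)-\log\phi(i\mid y)-\ell_Y(y)-\ell_\Theta(\theta\mid i,y).
\]
Let $a(y)\in[0,1]$ be the mean of $\sum_j\sqrt{\pi(j\mid y)\phi(j\mid y)}$ given $y$. The Cauchy--Schwarz inequality, first in $\theta$ and then in $y$, gives
\[
\E e^{-T/2}\le\int\sqrt{\pi(y)e^{\ell_Y(y)}}\,a(y)\dd y\le\sqrt{\E a(y)^2}\le\sqrt{1-\Hel(\phi)}\le1-\tfrac12\Hel(\phi).
\]
The claim follows from $e^{-T/2}\ge1-\frac12\min(T,2)$.
\end{proof}

\begin{lemma}[Mean test]\label{lem:mean}
If $\E\min(Z,1)\ge\gamma$, then $\textsc{Mean}(Z,\gamma)$ fails with probability at least $0.9$. If $\E Z\le\gamma/8$ and $\E Z^2\le\gamma/8$, it passes with probability at least $0.98$.
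\end{lemma}

\begin{proof}
For all real $a$ we have $\bar a+\bar a^2/3\le F(a)\le a+a^2$ and $|F(a)|\le2|\bar a|$. In the first case $\E\bar Z\ge\gamma$, so $\E F(Z)\ge\gamma$ and $\E F(Z)^2\le4\E\bar Z^2\le12\E F(Z)$. By Chebyshev's inequality, the average is at most $\E F(Z)/2$ with probability at most $48/500$. In the second case $\E F(Z)\le\gamma/4$ and $\Var F(Z)\le\gamma/2$. The average then exceeds $\gamma/2$ with probability at most $8/500$.
\end{proof}

\begin{lemma}[Exact helper]\label{lem:exact}
Let the helper be exact and let $t=\log\{\pi(i\mid y)/\phi(i\mid y)\}$.
\begin{enumerate}
\item[(i)] Each block of $w$ is standard normal, $\E G=0$ and $\E G^2\lesssim\Delta$.
\item[(ii)] For $m\le e^L$ we can write $A_m=t+r+z$, where $\E z=0$ and $\|z\|_L\lesssim\sqrt\kappa+\kappa$ with $\kappa=L^3\Delta/m$. If the supermodel is $R$-regular, $\Pr(r>\varepsilon/1000)$ is negligible.
\end{enumerate}
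\end{lemma}

\begin{proof}
Both $\psi$ and $G$ are sums over the two blocks, with $D$ replaced by the block dimension $k$. We work with one block $X$. Its density $p$ is $\pi(y)$ for the $Y$ block and $\pi(\theta\mid i,y)$ for the $\Theta$ block. Given the input to the helper, $\xi$, $w$ and $\tilde w$ are independent and identically distributed. Thus they are exchangeable, each is standard normal, and $\E G=0$.

\emph{The path identity.} Fix $(i,\theta,y,\xi)$ and write $w_s(x')=\xi-e^s(x'-X)$. Let $p_s$ be the convolution of $p$ with $N(0,e^{-2s}I_k)$, and let
\[
f(s)=\log p_s(X+e^{-s}\xi)=\log\int(2\pi)^{-k/2}e^{ks-|w_s(x')|^2/2}\,p(x')\dd x' .
\]
The exact helper draws $x'$ with density proportional to this integrand. Denote its mean and variance by $\E_s$ and $\Var_s$. Since $\partial_sw_s=w_s-\xi$, the derivative of the exponent is $\psi$, and $\dot\psi:=\partial_s\psi=(\xi-2w_s)\cdot(w_s-\xi)$. A polynomial in $w$ times $e^{-|w|^2/2}$ is bounded, so we may differentiate under the integral:
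\[
f'(s)=\E_s\psi,\qquad f''(s)=\Var_s\psi+\E_s\dot\psi .
\]
Consequently
\[
V:=\int\Var_s\psi\dd s=f'(L/2)-f'(-L/2)-\int\E_s\dot\psi\dd s,\qquad
W:=\int|f''|\dd s\le V+\int\E_s|\dot\psi|\dd s .
\]
Now let $(i,\theta,y,\xi)$ be random again. Both $|\psi|$ and $|\dot\psi|$ are $\lesssim k+|\xi|^2+|w|^2$. By \eqref{eq:chi} and the inequalities of Jensen and Minkowski,
\begin{equation}\label{eq:VW}
\|\psi\|_L\lesssim\Delta\ \text{ at each level},\qquad \|V\|_L+\|W\|_L\lesssim L\Delta .
\end{equation}

\emph{Variance of $G$.} Exchanging $\xi$ and $w$ shows that $G$ has the same distribution as
\[
k-|\xi|^2+\xi\cdot(\tilde w-w)=(k-|\xi|^2)+(\tilde\psi-\psi)+(|\tilde w|^2-k)-(|w|^2-k),
\]
where $\tilde\psi$ is computed from $\tilde w$. At level $s$ its second moment is therefore $\lesssim k+\E\Var_s\psi$. Averaging over $s$ gives $\E G^2\lesssim k+\E V/L\lesssim\Delta$, which proves (i).

\emph{The term $z$.} Put $\tau=L/m$. The contribution of the block to $z$ is defined as
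\[
\int f'\dd s-\tau\sum_l\psi(s_l)=\Big(\int f'\dd s-\tau\sum_lf'(s_l)\Big)-\sum_lZ_l,\qquad Z_l=\tau\big(\psi(s_l)-f'(s_l)\big).
\]
It has mean zero. The bracket is at most $\tau W$ in absolute value. Given $(i,\theta,y,\xi)$, the $Z_l$ are independent and centred, with total variance $\tau V$. Moreover $\|\max_l|Z_l|\|_L\lesssim m^{1/L}\tau\Delta\lesssim\tau\Delta$. By (F3) with $p=L$ and by \eqref{eq:VW},
\[
\|z\|_L\lesssim\sqrt{L\cdot\tau L\Delta}+\tau L\Delta\le\sqrt\kappa+\kappa .
\]

\emph{The term $r$.} With $v=e^{-L/2}(x'-X)$, define
\[
\Xi_0=\int e^{\xi\cdot v-|v|^2/2}p(x')\dd x',\qquad \Xi_1=\frac{p_{L/2}(X+e^{-L/2}\xi)}{p(X)} .
\]
Then $f(-L/2)=\log\Xi_0-\frac k2(L+\log2\pi)-\frac12|\xi|^2$ and $f(L/2)=\log\Xi_1+\log p(X)$. The sum of $\log p(X)$ over the blocks is $\log\pi(i,\theta,y)-\log\pi(i\mid y)$. Substituting into $A_m$ gives $A_m=t+r+z$ with
\[
r=\frac{e^{-L}}2|x|^2+\sum_{\rm blocks}(\log\Xi_0-\log\Xi_1).
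\]
The $L^1$ distance between $N(0,I)$ and $N(v,I)$ is at most $|v|$, so $\E|\Xi_0-1|\le2Re^{-L/2}$. For an independent copy $\xi'$ of $\xi$, regularity gives
\[
\E|\Xi_1-1|\le\E\int\big|p\big(x+e^{-L/2}(\xi-\xi')\big)-p(x)\big|\dd x\le R\sqrt{2D}\,e^{-L/2}.
\]
Markov's inequality for $|\Xi_0-1|$, $|\Xi_1-1|$ and $|x|$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The three steps use $NM\lceil1/\varepsilon\rceil$, $(J+1)NM$ and $2\lceil2000M/\varepsilon^2\rceil$ probes. Since $J\lesssim L$ and $M=O(DL^4)$, the bound on $Q$ follows.

\medskip\noindent\emph{Part (a).} Call a block \emph{large} if its squared norm exceeds $4\Delta$. Consider a modified run, in which large blocks do not cause failure and three changes are made:
\begin{enumerate}
\item a large block of $w$ is replaced by zero, which amounts to using another helper;
\item $\Lambda$ is replaced by $\min(\Lambda,B)$ in $A_m$;
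\item if $\xi$ has a large block, $A_m$ or $G$ is replaced by zero.
\end{enumerate}
If the original run passes, the modified run has the same values of $G$ and no larger values of $A_m$. As $F$ is nondecreasing, it passes too. So it suffices to show that the modified run fails with probability at least $0.9$.

After the first change, $|w|^2\le8\Delta$ and Lemma~\ref{lem:budget} applies. The integral in \eqref{eq:T} is at most $14L\Delta\le B-2$ in absolute value. Replacing $\Lambda$ by $\min(\Lambda,B)$ therefore leaves $\min(T,2)$ unchanged. After the second change we thus have
\[
\varepsilon\le\E\min(T,2)\le\E A_m+L\,\E G .
\]
At this point $\|\max(A_m,0)\|_2+L\|G\|_2\lesssim B$. By \eqref{eq:chi} and the Cauchy--Schwarz inequality, the third change lowers the right side by at most a negligible amount, hence by at most $\varepsilon/4$.

From now on all quantities refer to the modified run. If $\xi$ has no large block, then $|\psi|\le17\Delta$. Hence always $|LG|\le B$ and $A_m\le B+4\Delta+17L\Delta\le2B<2^{J+1}$. It follows that $A_m\le\min(A_m,1)+\sum_{j=0}^J2^j\I[A_m>2^j]$. With $m=M\lceil1/\varepsilon\rceil$ we obtain
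\[
\frac{3\varepsilon}4\le\E\min(A_m,1)+\sum_{j=0}^J2^j\Pr(A_m>2^j)+L\,\E G .
\]
One of the three terms is at least $\varepsilon/4$. If it is the first, Step~1 fails with probability at least $0.9$ by Lemma~\ref{lem:mean}. If it is the third, the same holds for Step~3, because $|\beta LG|\le1$.

Suppose it is the second. Since $M\ge4B$, each $m_j$ is an integer dividing $m$. Split the probes of a path with $m$ probes into $m_j$ equal groups of consecutive probes, and choose one uniformly from each group. The chosen probes have exactly the distribution of a path with $m_j$ probes. Condition on the whole precise path and assume $A_m>2^j$, so that $\xi$ has no large block. The chosen values $V_g=(\psi+17\Delta)/(50\Delta)$ are then independent, lie in $[0,1]$ and satisfy
\[
A_{m_j}=A_m-\frac{2B}{m_j}\sum_g(V_g-\E V_g),
\]
with conditional expectations on the right. Since $2B/m_j\le2^{j-1}$, (F2) gives
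\[
\Pr(A_{m_j}>2^{j-1})\ge\tfrac1{13}\Pr(A_m>2^j).
\]
Step~2 therefore passes with probability at most $\exp(-N\varepsilon/52)<0.1$.

\medskip\noindent\emph{Part (b).} The inputs to the helper do not depend on its earlier answers. We can thus couple all its answers with those of the exact helper, with total failure probability at most $0.01$. Assume from now on that the helper is exact. By Lemma~\ref{lem:exact}(i) and \eqref{eq:chi}, the probability of seeing a large block is negligible.

Let $\chi(t)=e^{-t}-1+t\ge0$. Since $\E e^{-t}\le1$, we have $\E\chi(t)\le\E t=\KL(\phi)\le c_0\varepsilon$. Each of $\bar t-t$, $\bar t^{\,2}$ and $t\,\I[t>1/8]$ is at most a constant times $\chi(t)$. Hence
\begin{equation}\label{eq:t}
\E\bar t\lesssim c_0\varepsilon,\qquad\E\bar t^{\,2}\lesssim c_0\varepsilon,\qquad\E\big[t\,\I[t>1/8]\big]\lesssim c_0\varepsilon .
\end{equation}

In Step~1, all $N$ paths have $t\le1$ and $r\le\varepsilon/1000$, except with probability $O(c_0)$ plus a negligible term. On that event each path satisfies $A_m\le Z:=\bar t+\varepsilon/1000+z$. Here $\kappa\le\varepsilon/C_1$, so $\E z^2\lesssim\varepsilon/C_1$. By \eqref{eq:t}, both $\E Z$ and $\E Z^2$ are at most $\varepsilon/32$ for small $c_0$ and large $C_1$. By Lemma~\ref{lem:mean}, $\textsc{Mean}(Z,\varepsilon/4)$ passes with probability at least $0.98$. If it passes and the event holds, Step~1 passes.

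In Step~2 we have $\kappa\le2^j/C_1$. For large $C_1$ this gives $\|z\|_L\le2^{j-3}/e$, and so $\Pr(|z|>2^{j-3})\le e^{-L}$. A path can exceed $2^{j-1}$ only if $|z|>2^{j-3}$, $r>\varepsilon/1000$ or $t>2^{j-3}$. Up to a negligible term, Step~2 thus fails with probability at most
\[
N\sum_j2^j\Pr(t>2^{j-3})\le16N\,\E\big[t\,\I[t>1/8]\big]\lesssim c_0 .
\]

In Step~3, $Z=\beta LG$ has mean zero and $\E Z^2\lesssim\beta^2L^2\Delta\le\beta\varepsilon/C_1$. For large $C_1$, Lemma~\ref{lem:mean} shows that the step passes with probability at least $0.98$.

The total failure probability is at most $0.05+O(c_0)$ plus a negligible term. This is below $0.1$ for small $c_0$ and large $C_0$.
\end{proof}

\section*{Appendix B -- Lower bounds}

Both constructions have two equally probable models and use the candidate $\phi\equiv1/2$. As in Paninski (2008), the data space is cut into equal cells that are grouped in pairs. The two cells of a pair receive opposite signs $\sigma(y)=\pm1$, uniformly and independently across pairs. The marginal likelihoods will be
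\begin{equation}\label{eq:marg}
\pi^i_{\rm marg}(y)=1+(-1)^i\eta\,\sigma(y).
\end{equation}
In \emph{family~0} we take $\eta=0$, and the candidate is correct. In \emph{family~1} we take $\eta>0$, and
\[
\Hel(\phi)=1-\tfrac12\big(\sqrt{1+\eta}+\sqrt{1-\eta}\big)\ge\eta^2/8 .
\]

\begin{theorem}\label{thm:exp}
Let $d=2n$, and let $b$ be a power of two with $2\le b\le2^n$. There are two distributions over $4\sqrt D$-regular supermodels such that the BF is always $1$ under the first, and always $2b-1$ or $1/(2b-1)$ under the second, with the following property. For any check with at most $Q$ standard operations, the probabilities of passing the candidate $BF\equiv1$ differ by at most $6bQ^2/2^n$. This remains true if priors and likelihoods can be evaluated and sampled separately.
\end{theorem}

\begin{proof}
Put $\nu=2^n$ and assume $6bQ^2<\nu$, as there is otherwise nothing to prove. Cut $[0,1)^{2n}$ and $[0,1)^n$ into $\nu^2$ and $\nu$ cubes of side $1/2$. Let $g_i$ map parameter cubes to data cubes. Under $\mathcal M_i$, the parameter is uniform and $y$ is uniform on the image of its cube. Choose $g_0$ and $g_1$ independently and uniformly among the maps whose fibre over each cube $y$ has size $\nu(1+(-1)^i\eta\sigma(y))$. Take $\eta=1-1/b$ in family~1. Then \eqref{eq:marg} holds and the BFs are as stated. The density is a mixture of uniform densities on cubes of side $1/2$, so it is $4\sqrt D$-regular.

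Every operation can be carried out with at most one query of two types: evaluate $g_i$ at a cube, or draw a uniform element of a fibre of $g_i$. Each query reveals the image of one parameter cube. Given $\sigma$ and the history, $g_i$ is uniform among the admissible maps that agree with the revealed values.

A fibre draw returns an already revealed cube with probability at most $Qb/\nu$. Otherwise it returns a uniform unrevealed cube. An evaluation at an unrevealed cube has a distribution within total variation $Q/\nu^2$ of \eqref{eq:marg}. In each family, the transcript is thus within $2bQ^2/\nu$ of an ideal one, in which fibre draws are uniform unrevealed cubes and new evaluations are independent draws from \eqref{eq:marg}.

In the ideal transcript of family~1, only evaluations depend on $\sigma$. Given the history, the signs remain uniform on all pairs that no evaluation has returned. The next new evaluation is therefore within $2Q/\nu$ of uniform, which is its distribution in family~0. The two ideal transcripts differ by at most $2Q^2/\nu$. Adding the three distances proves the claim.
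\end{proof}

\begin{remark}
The likelihood takes only one nonzero value, so every tempered posterior is the prior or the posterior. In family~0, an exact fit to a part of the data is obtained by filling in the rest uniformly and drawing from the full posterior. Software that does this in both families is flawless in family~0 and uses only standard operations. Tempering and posterior SBC are therefore covered. On the same models, Algorithm~1 with the exact helper separates the families with $O(D\log^5D)$ operations.
\end{remark}

The next construction adapts the hidden cells of Ge et al.\ (2020) to normalized models with sampling access.

\begin{theorem}\label{thm:lin}
There is a universal $c_1>0$ with the following property. Let $d\ge1$, $n=1$, $\varepsilon\le1/512$ and $R=(d/\varepsilon)^8$. Consider a check that uses standard operations and arbitrary queries to the exact helper. Suppose that on all $R$-regular supermodels it passes correct candidates, and fails candidates with $\Hel(\phi)\ge\varepsilon$, each with probability at least $2/3$. Then it needs more than $c_1d/\varepsilon$ operations in the worst case.
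\end{theorem}

\begin{proof}
Suppose the check uses at most $Q\le c_1d/\varepsilon$ operations, where $c_1\le1$. Let $\nu=\lceil(d/\varepsilon)^6\rceil$, cut the data space $[0,1)$ into $\nu$ pairs of cells, and take $\eta=\sqrt{8\varepsilon}\le1/8$ in family~1. For each model $i$ and data cell $y$, define $p_{iy}$ by
\[
(1+p_{iy})^d=(3/2)^d\big(1+(-1)^i\eta\sigma(y)\big).
\]
Then $|p_{iy}-1/2|\le2\eta/d\le1/4$. For each coordinate $j$, let $\rho_{iyj}$ be an independent uniform rearrangement of the $\nu$ equal subintervals of $[0,1)$. Set $g_{iyj}(u)=1+\I[\rho_{iyj}(u)<p_{iy}]$ and
\[
\pi(i,\theta,y)=\frac12\Big(\frac23\Big)^d\prod_{j=1}^dg_{iyj}(\theta_j),\qquad\theta\in[0,1)^d .
\]
This density is normalized and satisfies \eqref{eq:marg}. Along each coordinate it has $O(\nu)$ jumps of bounded $L^1$ size. A shift by $v$ changes it by at most $7\nu\sqrt{d+1}\,|v|$ in $L^1$, so it is $R$-regular.

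\emph{Reduction to evaluations.} The marginal of $y$ in the supermodel is uniform in both families, so helper queries for $y$ carry no information. A density evaluation needs $d$ evaluations of the functions $g$. Under the posterior of $\theta$, with or without a Gaussian observation, the coordinates are independent. Each can be drawn by proposing from a truncated normal or uniform distribution and accepting with probability $g/2\ge1/2$. A simulation is a draw of $(i,y)$ followed by a posterior draw. The check can thus be run with at most $Q$ draws of $(i,y)$ and at most $2dQ$ evaluations in expectation. Stopping after $q=200dQ$ evaluations changes its probability of passing by at most $0.01$ in each family.

\emph{Ideal transcripts.} We reveal the rearrangements and signs only when they are needed. The image of a newly inspected subinterval is uniform among the unused ones. Up to an error $(q+2)/\nu$, we may therefore let $g$ be constant on it, equal to $2$ with probability $p_{iy}$, independently of the past.

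A simulated $y$ falls into a previously used pair with probability at most $Q/\nu$. Otherwise $i$ is uniform given $y$ and the past, and the sign of the pair can be drawn afterwards from its conditional distribution. In the ideal transcript we always draw $i$ uniformly. We generate the signs by the rule of family~1 in both families, since they have no effect in family~0. These changes cost $O(q^2/\nu)=O(c_1^2)$ in total variation.

The two ideal transcripts, with signs included, differ only in the bias of at most $q$ coin flips. This bias is $1/2$ in one and $p_{iy}$ in the other. By the chain rule, their Kullback--Leibler divergence is at most
\[
q\cdot\frac{16}3\Big(\frac{2\eta}d\Big)^2\lesssim\frac{Q\varepsilon}d\le c_1 .
\]
For small $c_1$, Pinsker's inequality shows that the probabilities of passing differ by less than $1/3$. But the candidate is correct in family~0 and has $\Hel(\phi)\ge\varepsilon$ in family~1, a contradiction.
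\end{proof}

\end{document}
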